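\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Finite entropy implies positive capacity]{Projections of finite entropy \\ imply positive Riesz capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

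\begin{document}

\begin{abstract}
Let $0<n<d$, and let $\mu\neq0$ be a measure on a compact set $E\subset\R^d$. Suppose that the projections of $\mu$ to $n$-planes lie in $L\log L$, on average over an open set of planes. I show that all smooth odd $n$-dimensional singular integrals are then $L^2$-bounded on a big piece of $\mu$. Hence $E$ has positive Riesz capacity, and if $n=d-1$, it is not removable for Lipschitz harmonic functions. No regularity or lower density is assumed. This weakens the $L^2$ hypothesis in a theorem of Chang and Tolsa to $L\log L$, in every dimension and codimension. The open direction of Vitushkin's conjecture is not resolved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $0<n<d$. The Grassmannian $G(d,n)$ carries the invariant probability measure $\gamma_{d,n}$ and the metric $\|\pi_V-\pi_W\|$, where $\pi_V$ is the orthogonal projection onto $V$. A \emph{measure} on $\R^d$ will mean a finite Borel measure $\mu$ with compact support, and $\|\mu\|$ is its mass. When the image measure $\pi_V\mu$ is absolutely continuous with respect to $\calH^n|_V$, its density is denoted $\mu_V$.

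\begin{definition}[Riesz capacity]
For a compact set $E\subset\R^d$, let
\[
\Gamma_{d,n}(E):=\sup|\langle T,1\rangle|,
\]
where $T$ ranges over the real distributions supported on $E$ whose convolution with the Riesz kernel $x/|x|^{n+1}$ has $L^\infty$-norm at most $1$.
\end{definition}

The quantity $\Gamma_{2,1}$ is comparable to analytic capacity \cite{To03}, and $\Gamma_{d,d-1}$ is the Lipschitz harmonic capacity \cite{Pa}. They vanish exactly on the removable sets for bounded analytic functions and Lipschitz harmonic functions, respectively. The remaining direction of Vitushkin's conjecture, formulated for general $n$ and $d$, is the implication
\begin{equation}\label{vit}
\int_{G(d,n)}\calH^n(\pi_V(E))\,d\gamma_{d,n}(V)>0\quad\Longrightarrow\quad\Gamma_{d,n}(E)>0.
\end{equation}
It is open already in the plane, see \cite{CDD,To26}. Chang and Tolsa \cite[Theorem 1.2]{CT} obtained the conclusion under an $L^2$ hypothesis.

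\begin{thm}[Chang--Tolsa]\label{t:CT}
Let $S\subset G(d,n)$ be a ball, and let $\mu\neq0$ be a measure on a compact set $E\subset\R^d$. Then
\[
\Gamma_{d,n}(E)\gtrsim_S\|\mu\|^2\Big(\int_S\|\mu_V\|_2^2\,d\gamma_{d,n}(V)\Big)^{-1}.
\]
\end{thm}

Their proof uses Plancherel's theorem to turn the hypothesis into an energy bound in cones, so it is tied to the exponent $2$. This exponent is also a geometric threshold. The projections of the surface measure of a sphere lie in $L^p$ precisely when $p<2$, because of the fold along the edge of the shadow. A theorem below $L^2$ must therefore tolerate folds in all directions and at arbitrarily many scales.

The main result of this paper goes down to $L\log L$. Its conclusion is geometric, and involves the following potential.

\begin{definition}[Jones--Wolff potential]
For a measure $\sigma$ on $\R^d$, write
\[
b(\sigma):=\inf_L\int\dist(y,L)^2\,d\sigma(y),
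\]
where $L$ runs over affine $n$-planes. For a measure $\nu$, set
\[
\beta_\nu(x,r)^2:=\frac{b(\nu|_{B(x,r)})}{r^{n+2}}
\qquad\text{and}\qquad
J_\nu(x):=\int_0^\infty\beta_\nu(x,r)^2\,\frac{\nu(B(x,r))}{r^n}\,\frac{dr}{r}.
\]
\end{definition}

\begin{thm}\label{main}
Let $S\subset G(d,n)$ be a ball of radius $\delta\in(0,1)$. Let $\mu\neq0$ be a measure on $\R^d$ such that $\pi_V\mu$ is absolutely continuous for almost every $V\in S$, and
\begin{equation}\label{hyp}
\int_S\int_V\mu_V\log^+\frac{\mu_V}{K}\,d\calH^n\,d\gamma_{d,n}(V)\le H\|\mu\|
\end{equation}
for some $K>0$ and $H\ge1$. Then there is a Borel set $F$ with $\mu(F)\ge\|\mu\|/8$ such that $\nu:=\mu|_F$ satisfies
\begin{equation}\label{concl}
\nu(B(x,r))\le Ar^n\quad(x\in\R^d,\ r>0),\qquad J_\nu(x)\le A^2\quad(x\in F).
\end{equation}
Here $A=Ke^{CH}$, and $C$ depends only on $d$ and $\delta$. Consequently, the singular integrals of Definition \ref{d:kernel} have norm $\lesssim A$ on $L^2(\nu)$, and
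\[
\Gamma_{d,n}(\spt\mu)\gtrsim\|\mu\|/A.
\]
\end{thm}

In particular, a set which is removable for Lipschitz harmonic functions carries no non-zero measure whose projections have finite average entropy over an open set of hyperplanes.

For $p>1$ one has $\log^+t\le t^{p-1}/(p-1)$. Thus \eqref{hyp} holds with $H=\max\{1,1/(p-1)\}$ and $K^{p-1}=\|\mu\|^{-1}\int_S\|\mu_V\|_p^p\,d\gamma_{d,n}$. This gives the next corollary, whose case $p=2$ is Theorem \ref{t:CT}.

\begin{cor}
Let $S$, $E$ and $\mu$ be as in Theorem \ref{t:CT}, and let $1<p<\infty$. Then
\[
\Gamma_{d,n}(E)\gtrsim_{p,S}\|\mu\|^{p/(p-1)}\Big(\int_S\|\mu_V\|_p^p\,d\gamma_{d,n}(V)\Big)^{-1/(p-1)}.
\]
\end{cor}

Because \eqref{hyp} is only logarithmic, the theorem also gives information when no integrability is assumed and the good planes form an arbitrary set of positive measure. Let $E(r)$ be the closed $r$-neighbourhood of $E$.

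\begin{cor}\label{c:log}
Suppose that a compact set $E\subset\R^d$ carries a measure $\mu$ such that $\pi_V\mu$ is not singular for a set of planes $V$ of positive $\gamma_{d,n}$ measure. Then, for every $\epsilon>0$,
\[
\Gamma_{d,n}(E(r))\ge(\log\tfrac1r)^{-\epsilon}\qquad\text{for all sufficiently small }r>0.
\]
\end{cor}

For comparison, the assumption $\calH^n(E)>0$ gives only the exponent $\tfrac12$, and the four corners Cantor set attains that exponent \cite{MTV}.

\subsection{Connection to the method of rotations}
The core of Theorem \ref{main} is the case $n=d-1$. In that case $\mu$ can be sliced by $2$-planes into one-dimensional planar measures. On each slice, complex interpolation bounds singular integrals by a power of the \emph{geometric mean} of the projected densities.

One would like to average these bounds over the directions of the slices. This fails, since only the logarithms of the bounds are known to be integrable. If the bad slices are discarded first, the average is an operator whose kernel has been multiplied by a weight $m(x,y)$. This weight can be made uniformly close to $1$, but it has no regularity.

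The main geometric step, Proposition \ref{p:criterion}, shows that square functions with such rough weights still control the Jones--Wolff energy. On a nearly flat piece, one looks only at the component of the kernel normal to the piece. The error caused by $m$ in that component is a small multiple of the $\beta$-number, so it can be absorbed.

\subsection{Previous and related work}
If $\mu$ has positive upper $n$-density on a set of positive measure, then $\Gamma_{d,n}(\spt\mu)>0$ in Theorem \ref{main} already follows from the Besicovitch--Federer theorem \cite[Chapter 18]{Ma}. The difficult measures have density zero, and may give no mass to any Lipschitz graph.

For Ahlfors regular sets, big pieces of Lipschitz graphs were obtained from $L^2$ projections by Martikainen and Orponen \cite{MO}, and from plenty of big projections by Orponen \cite{Or}. In the plane, D\k{a}browski obtained them from bounded projections in a measurable set of directions \cite{Da1}, and then from large Favard length \cite{Da2}. D\k{a}browski and Villa \cite{DV} used \cite{Or} to bound from below the capacity of sets with plenty of big projections. These results assume a lower bound at every location and scale, whereas Theorems \ref{t:CT} and \ref{main} do not. The relevance of $J_\nu$ to capacity was found by Azzam and Tolsa \cite{AT} and by Girela-Sarri\'on \cite{GS}.

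Several ideas in the proof come from elsewhere. The kernels $1/(x+ty)$ and their limits for real $t$ appear in the inversion of the attenuated X-ray transform \cite{No}. They are used here in Stein's interpolation scheme \cite{St}, with weights varying along the boundary as in \cite{CCRSW}. Analytic capacity under holomorphic deformations was studied in \cite{PRY}. The slicing is a form of the method of rotations \cite{CZ}. Proposition \ref{p:criterion} is modelled on the theorem of Jaye, Nazarov and Tolsa \cite{JNT}, which concerns radial cutoffs and $m\equiv1$. I borrow their compactness strategy, in which the use of symmetric measures goes back to \cite{DS,MP}. Lemma \ref{l:simplex} is the identity behind volume sampling \cite{DRVW}.

\subsection{An open problem}
This paper does not prove \eqref{vit}. The hypothesis of \eqref{vit} allows a different measure for each plane $V$, while \eqref{hyp} concerns a single measure. Even for a single measure, I have not been able to remove the logarithm.

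\begin{question}
Under the hypothesis of Corollary \ref{c:log}, is $\Gamma_{d,n}(E)>0$?
\end{question}

\subsection{Notation}
Balls are open, and $B(r):=B(0,r)$. The letter $C$ and the constants implicit in $\lesssim$ and $\sim$ may change from line to line. Unless stated otherwise, they depend only on $d$ and $\delta$. Since $H\ge1$, such constants can be absorbed into a factor $e^{CH}$.

\section{Preliminaries}

\subsection{Singular integrals}

\begin{definition}[Kernels]\label{d:kernel}
An \emph{$n$-kernel} is an odd function $k\in C^2(\R^d\setminus\{0\})$ such that $|\nabla^jk(x)|\le|x|^{-n-j}$ for $j=0,1,2$. For a measure $\nu$, let $\|k\|_\nu$ be the supremum over $s>0$ of the $L^2(\nu)$ operator norms of
\[
f\mapsto\int_{|x-y|>s}k(x-y)f(y)\,d\nu(y).
\]
\end{definition}

Three known theorems will be used. Their bounds depend only on the dimension and on the constants in the hypotheses. The linear dependence on $A$ follows by replacing $\nu$ with $\nu/A$.

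\begin{thm}\label{t:known}
Let $\nu$ be a measure on $\R^d$ with $\nu(B(x,r))\le Ar^n$ for all $x\in\R^d$ and $r>0$.
\begin{enumerate}
\item[(a)] \textup{(Tolsa \cite{To04}.)} If $(d,n)=(2,1)$ and the Cauchy kernel satisfies $\|1/z\|_\nu\le A$, then $\|k\|_\nu\lesssim A$ for every $1$-kernel $k$.
\item[(b)] \textup{(Girela-Sarri\'on \cite{GS}.)} If $J_\nu\le A^2$ holds $\nu$-almost everywhere, then $\|k\|_\nu\lesssim A$ for every $n$-kernel $k$.
\item[(c)] \textup{(See \cite{Vo,Pr} and \cite[Theorem 2.2]{CT}.)} If $\|x/|x|^{n+1}\|_\nu\le A$, then $\Gamma_{d,n}(\spt\nu)\gtrsim\|\nu\|/A$.
\end{enumerate}
\end{thm}

\subsection{Integral geometry}
For $U\in G(d,n+1)$, let $\gamma_{U,n}$ be the invariant probability measure on the set $G(U,n)$ of $n$-dimensional subspaces of $U$. Then, see \cite[Lemma 2.2]{Or},
\begin{equation}\label{fubini}
\gamma_{d,n}=\int\gamma_{U,n}\,d\gamma_{d,n+1}(U).
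\end{equation}
For $z\in\R^d\setminus\{0\}$, let $\gamma_z$ be the uniform probability measure on $\{P\in G(d,2):z\in P\}$. For Borel functions $f\ge0$,
\begin{equation}\label{polar1}
\iint_Pf(z,P)|z|^{d-2}\,d\calH^2(z)\,d\gamma_{d,2}(P)=c_d\int_{\R^d}\int f(z,P)\,d\gamma_z(P)\,dz.
\end{equation}
This follows from polar coordinates and the uniqueness of the invariant probability measure on pairs $(u,P)$ with $u\in P\cap S^{d-1}$. Spherical coordinates with pole $u\in S^{d-1}$ give
\begin{equation}\label{polar2}
\iint_{P\cap S^{d-1}}f(e)|e\wedge u|^{d-2}\,d\calH^1(e)\,d\gamma_u(P)=c_d'\int_{S^{d-1}}f\,d\calH^{d-1}.
\end{equation}
Both formulas are trivially true for $d=2$, where the only plane is $P=\R^2$.

\subsection{Simplices}
For a measure $\sigma$ and $1\le j\le d$, put
\[
\Delta_j(\sigma):=\int|(y_1-y_0)\wedge\dots\wedge(y_j-y_0)|^2\,d\sigma(y_0)\cdots d\sigma(y_j).
\]

\begin{lemma}\label{l:simplex}
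One has $\Delta_{n+1}(\sigma)\sim b(\sigma)\Delta_n(\sigma)$. If $b(\sigma)>0$, then $\Delta_n(\sigma)>0$.
\end{lemma}

\begin{proof}
Assume $\sigma\ne0$. Place the origin at the centre of mass, and choose coordinates in which $\int y\otimes y\,d\sigma$ is diagonal, with entries $\lambda_1\ge\dots\ge\lambda_d$. Then $b(\sigma)=\sum_{i>n}\lambda_i\sim\lambda_{n+1}$.

Each coordinate of the wedge product is the determinant of the functions $1,y^{i_1},\dots,y^{i_j}$ evaluated at $y_0,\dots,y_j$. These functions are orthogonal in $L^2(\sigma)$, so the square of the determinant has integral $(j+1)!\,\|\sigma\|\lambda_{i_1}\cdots\lambda_{i_j}$. Hence $\Delta_j(\sigma)\sim\|\sigma\|\lambda_1\cdots\lambda_j$, which proves both claims.
\end{proof}

\section{A reformulation for continuous densities}

It is convenient to average over the centres of balls with Lebesgue measure. For a measure $\nu$ on $\R^d$, define
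\[
e_\nu(z,r):=\frac{\nu(B(z,r))^2\,b(\nu|_{B(z,r)})}{r^{2n+2}},
\qquad
\calE(\nu):=\int_0^\infty\int_{\R^d}e_\nu(z,r)\,dz\,\frac{dr}{r^{d+1}}.
\]
The quantities $b$, $J$ and $\calE$ are increasing in the measure. Since $B(x,r)\subset B(z,2r)$ for $x\in B(z,r)$, Fubini's theorem gives
\[
\int\beta_\nu(x,r)^2\frac{\nu(B(x,r))}{r^n}\,d\nu(x)\lesssim r^{-d}\int e_\nu(z,2r)\,dz.
\]
Therefore
\begin{equation}\label{JE}
\int J_\nu\,d\nu\lesssim\calE(\nu).
\end{equation}

For $0\le\rho\in C_c(\R^d)$ and $V\in G(d,n)$, write
\[
\rho^V(x):=\int_{x+V^\perp}\rho\,d\calH^{d-n}.
\]
This is the density of $\pi_V(\rho\,dx)$ at the point $\pi_V(x)$.

\begin{proposition}\label{mainProp}
Let $0\le\rho\in C_c(\R^d)$, let $S\subset G(d,n)$ be a ball of radius $\delta\in(0,1)$, and let $H\ge1$. Put
\begin{equation}\label{defF}
F:=\Big\{x:\int_S\log^+\rho^V(x)\,d\gamma_{d,n}(V)\le H\Big\},\qquad\nu:=\rho\one_F\,dx.
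\end{equation}
Then $\nu(B(x,r))\le e^{CH}r^n$ for all $x\in\R^d$ and $r>0$, and
\begin{equation}\label{energy}
\calE(\nu)\le e^{CH}\|\rho\|_1.
\end{equation}
\end{proposition}

The growth bound can be proved at once. Let $M:=\exp(2H/\gamma_{d,n}(S))$. For $x\in F$, the inequality $\rho^V(x)\le M$ holds on at least half of $S$. The function $\rho^V$ is constant on the fibres of $\pi_V$, so every ball $B$ of radius $r$ satisfies
\begin{equation}\label{growth}
\nu(B)\le\frac2{\gamma_{d,n}(S)}\int_S\int_{B\cap\{\rho^V\le M\}}\rho\,dx\,d\gamma_{d,n}(V)\lesssim Mr^n.
\end{equation}
The estimate \eqref{energy} is proved in Sections \ref{s:codim}--\ref{s:slices}. Assuming it, I deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $\mu$ by $\mu/K$, assume that $K=1$. Let $\zeta_s$ be a standard mollifier supported in $B(s)$, and put $\rho_s:=\mu*\zeta_s$. The projection of $\rho_s\,dx$ to $V$ is the convolution of $\mu_V$ with a probability density. Since $t\log^+t$ is convex, \eqref{hyp} implies
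\[
\int\Big(\int_S\log^+\rho_s^V(x)\,d\gamma_{d,n}(V)\Big)\rho_s(x)\,dx\le H\|\mu\|.
\]
Apply Proposition \ref{mainProp} with $2H$ in place of $H$. By Chebyshev's inequality, the resulting measures $\nu_s\le\rho_s\,dx$ have mass at least $\|\mu\|/2$.

Let $\nu_0$ be a weak limit of $\nu_s$ along a sequence $s\to0$. Then $\nu_0\le\mu$ and $\|\nu_0\|\ge\|\mu\|/2$, and the growth bound passes to the limit. Moreover, $e_{\nu_s}(z,r)\to e_{\nu_0}(z,r)$ whenever $\nu_0(\partial B(z,r))=0$, which holds for almost every $(z,r)$. Fatou's lemma gives $\calE(\nu_0)\le e^{CH}\|\mu\|$.

The set $F_0:=\{d\nu_0/d\mu\ge1/4\}$ satisfies $\mu(F_0)\ge\|\mu\|/4$ and $\mu|_{F_0}\le4\nu_0$. By \eqref{JE} and Chebyshev's inequality, the potential of $\mu|_{F_0}$ is at most $e^{CH}$ on a set $F\subset F_0$ with $\mu(F)\ge\|\mu\|/8$. Monotonicity now gives \eqref{concl}. The remaining assertions follow from Theorem \ref{t:known}(b) and (c).
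\end{proof}

\section{Reduction to codimension one}\label{s:codim}

In this section I assume Proposition \ref{mainProp} in $\R^{n+1}$, and deduce it in $\R^d$ for $d>n+1$. Let $\rho$, $S$, $F$ and $\nu$ be as in that proposition.

Let $\calU$ be the set of $U\in G(d,n+1)$ which contain a plane from the concentric ball $\frac12S$. By \eqref{fubini}, $\kappa:=\gamma_{d,n+1}(\calU)\gtrsim1$. Put $\Lambda:=4(n+4)/\kappa$. For $U\in\calU$, define
\[
F_U:=\Big\{x\in F:\int_S\log^+\rho^V(x)\,d\gamma_{U,n}(V)\le\Lambda H\Big\},\qquad\nu_U:=\pi_U(\nu|_{F_U}).
\]
By \eqref{fubini} and Chebyshev's inequality,
\begin{equation}\label{mostU}
\gamma_{d,n+1}(\{U\in\calU:x\notin F_U\})\le1/\Lambda,\qquad x\in F.
\end{equation}

The measure $\pi_U(\rho\,dx)$ has a continuous density on $U$, and has the same projections as $\rho\,dx$ to the planes $V\subset U$. Also, $S\cap G(U,n)$ contains a ball of radius $\delta/2$ in $G(U,n)$. The codimension one case and monotonicity therefore give
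\begin{equation}\label{EU}
\calE(\nu_U)\le e^{CH}\|\rho\|_1,\qquad U\in\calU,
\end{equation}
where the energy is computed in $U\cong\R^{n+1}$.

Fix $z$ and $r$, and write $\sigma:=\nu|_{B(z,r)}$ and $\sigma_U:=\pi_U(\sigma|_{F_U})$. I claim that
\begin{equation}\label{oneball}
\|\sigma\|^2b(\sigma)\lesssim\int_\calU\|\sigma_U\|^2b(\sigma_U)\,d\gamma_{d,n+1}(U).
\end{equation}
Choose $c>0$ so small that, for every simple $(n+1)$-vector $\xi$, the inequality $|\pi_U\xi|\ge c|\xi|$ fails only on a set of planes $U$ of measure at most $\kappa/4$. By rotational invariance, one constant $c$ works for all $\xi$.

Take $y_0,\dots,y_{n+3}\in F$, and let $\xi:=(y_1-y_0)\wedge\dots\wedge(y_{n+1}-y_0)$. By \eqref{mostU}, there is a subset of $\calU$ of measure at least $\kappa/2$ on which all $n+4$ points belong to $F_U$ and $|\pi_U\xi|\ge c|\xi|$. Integrating over the points gives
\[
\|\sigma\|^2\Delta_{n+1}(\sigma)\lesssim\int_\calU\|\sigma_U\|^2\Delta_{n+1}(\sigma_U)\,d\gamma_{d,n+1}(U).
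\]
Since $\Delta_n(\sigma_U)\le\Delta_n(\sigma)$, Lemma \ref{l:simplex} yields \eqref{oneball}.

Now fix $U$ and $r$, and write $z=u+w$ with $u\in U$ and $w\in U^\perp$. The measure $\sigma_U$ depends on $w$, and
\[
\sigma_U\le\nu_U|_{B(u,r)},\qquad\int_{U^\perp}\sigma_U\,dw\lesssim r^{d-n-1}\nu_U|_{B(u,r)}.
\]
Estimate each $b(\sigma_U)$ using an optimal plane for $\nu_U|_{B(u,r)}$. This gives
\[
\int_{U^\perp}\frac{\|\sigma_U\|^2b(\sigma_U)}{r^{2n+2}}\,dw\lesssim r^{d-n-1}e_{\nu_U}(u,r).
\]
Combining this with \eqref{oneball} and \eqref{EU}, we obtain
\[
\calE(\nu)\lesssim\int_\calU\calE(\nu_U)\,d\gamma_{d,n+1}(U)\le e^{CH}\|\rho\|_1.
\]
It thus suffices to prove \eqref{energy} when $d=n+1$.

\section{A criterion for small energy}\label{s:criterion}

Let $d=n+1$. Given a measure $\nu$, an even function $\varphi\in C_c^\infty(\R^d)$, and a bounded Borel function $m$ on $\R^d\times\R^d$, define the vector field
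\[
T^m_{\varphi,r}\nu(x):=\frac1{r^{n+1}}\int(x-y)\,\varphi\Big(\frac{x-y}r\Big)m(x,y)\,d\nu(y).
\]

\begin{proposition}\label{p:criterion}
There exist $\epsilon_0>0$ and a finite family $\Phi$ of even functions in $C_c^\infty(\R^d)$, both depending only on $d$, with the following property. If $\nu$ is a measure with bounded density and $|m-1|\le\epsilon_0$, then
\[
\calE(\nu)\lesssim\sum_{\varphi\in\Phi}\int_0^\infty\int|T^m_{\varphi,r}\nu|^2\,d\nu\,\frac{dr}r.
\]
The implicit constant depends only on $d$.
\end{proposition}

This is a consequence of an inequality at a single scale.

\begin{lemma}\label{l:local}
If $N\ge10d$ is a large enough dimensional constant, then there exist $\epsilon_0>0$, $C\ge1$, and a finite family $\Phi$ of even functions in $C_c^\infty(B(10N))$ such that
\begin{equation}\label{local}
e_\nu(0,1)\le\frac{e_\nu(0,N)}{4N^d}+\frac{e_\nu(0,20N)}{4(20N)^d}+C\sum_{\varphi\in\Phi}\int_{B(10N)}|T^m_{\varphi,1}\nu|^2\,d\nu
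\end{equation}
for every measure $\nu$ and every Borel function $m$ with $|m-1|\le\epsilon_0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:criterion}]
The energy $\calE(\nu)$ is finite. Indeed, $r^{-d}\int e_\nu(z,r)\,dz$ is $O(r^2)$ as $r\to0$, because the density is bounded, and it is $O(r^{-2n})$ as $r\to\infty$.

Rescale \eqref{local} to the ball $B(z,r)$, and integrate with respect to $dz\,dr/r^{d+1}$. The left-hand side gives $\calE(\nu)$. Each of the first two terms on the right gives $\calE(\nu)/4$, and can be absorbed. By Fubini's theorem, the last term gives a constant multiple of the desired square function.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
Choose even functions $\varphi_1,\varphi_2,\ldots\in C_c^\infty(B(10N))$ which are uniformly dense among the even functions in $C_c(B(10N))$. Arrange that $\varphi_1\ge0$, and that $\varphi_1=1$ on $B(5N)$.

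Suppose that the lemma fails for this $N$. Then, for every $k$, some pair $(\nu_k,m_k)$ with $|m_k-1|\le1/k$ violates \eqref{local} with $C=k$ and $\Phi=\{\varphi_1,\dots,\varphi_k\}$. We may restrict $\nu_k$ to $B(20N)$. Since \eqref{local} is homogeneous in $\nu$, we may also assume that $\nu_k(B(1))=1$. Then
\[
b_k:=b(\nu_k|_{B(1)})=e_{\nu_k}(0,1)\in(0,1].
\]
Each term on the right of \eqref{local} is smaller than $b_k$. Since $\|\nu_k\|\ge1$ and $b(\nu_k)\ge b_k$, the three terms give, respectively,
\begin{gather}
e_{\nu_k}(0,N)\le4N^d,\label{c1}\\
\|\nu_k\|\lesssim_N1\quad\text{and}\quad b(\nu_k)\lesssim_Nb_k,\label{c2}\\
\int_{B(10N)}|T^{m_k}_{\varphi_j,1}\nu_k|^2\,d\nu_k\le b_k/k,\qquad j\le k.\label{c3}
\end{gather}
After passing to a subsequence, $\nu_k\to\nu$ weakly. Put $Z:=\spt\nu\cap\bar B(1)$, and note that $\nu(Z)\ge1$.

\medskip\noindent\textbf{Step 1: the limit is symmetric.}
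Replacing $m_k$ by $1$ changes $T^{m_k}_{\varphi_j,1}\nu_k$ by $O(1/k)$, uniformly. Also, $T^1_{\varphi_j,1}\nu_k\to T^1_{\varphi_j,1}\nu$ uniformly. By \eqref{c3}, continuity and density,
\[
\int(x-y)\varphi(x-y)\,d\nu(y)=0
\]
for all $x\in\spt\nu\cap B(10N)$ and all even $\varphi\in C_c(B(10N))$.

Fix such an $x$. Let $\sigma$ and $\check\sigma$ be the images of $\nu$ under $y\mapsto y-x$ and $y\mapsto x-y$. The vector measure $z\,d(\sigma-\check\sigma)(z)$ is even and annihilates the even functions in $C_c(B(10N))$, so it vanishes on $B(10N)$. Hence the reflection $y\mapsto2x-y$ preserves $\nu|_{B(x,10N)}$. Composing two such reflections gives
\begin{equation}\label{period}
\nu(Y+2(q-p))=\nu(Y),\qquad p,q\in Z,\quad Y\subset B(10N-4)\text{ Borel}.
\end{equation}

The following remark will be used twice. Let $\tau_1,\dots,\tau_j$ be vectors of length at most $4$, where $j\le d$. Let $c\in\R^j$ and $s\ge0$. Then $\sum_i\lfloor sc_i\rfloor\tau_i$ can be reached from $0$ by steps $\pm\tau_i$ while staying within distance $4d$ of the segment $[0,s\sum_ic_i\tau_i]$. To see this, increase the parameter from $0$ to $s$, and update the integer coefficients one at a time.

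\medskip\noindent\textbf{Step 2: $Z$ lies in a hyperplane.}
Suppose that $Z$ contains affinely independent points $p_0,\dots,p_d$. The vectors $\tau_i:=2(p_i-p_0)$ span $\R^d$. By the remark and \eqref{period}, every $w\in\bar B(N)$ lies within distance $4d$ of the centre of a closed unit ball of $\nu$-measure at least $1$. For large $k$, it follows that
\[
\nu_k(B(w,6d))\ge\tfrac12,\qquad w\in\bar B(N).
\]
For every hyperplane $L$, the ball $B(N/2)$ contains a ball of radius $N/8$ at distance at least $N/8$ from $L$. For large $N$ we thus have $\nu_k(B(N))\gtrsim N^d$ and $b(\nu_k|_{B(N)})\gtrsim N^{d+2}$, with constants independent of $N$. Since $d=n+1$, this gives $e_{\nu_k}(0,N)\gtrsim N^{d+2}$. We choose $N$ so large that this contradicts \eqref{c1}.

Therefore $Z$ lies in a hyperplane. By weak convergence, $b_k\to0$.

\medskip\noindent\textbf{Step 3: the normalised heights converge.}
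Let $h_k$ be the signed distance to an optimal hyperplane for $\nu_k$, and put $g_k:=h_k/\sqrt{b_k}$. By \eqref{c2}, the norms $\|g_k\|_{L^2(\nu_k)}$ are bounded. For even $\varphi\in C_c(B(10N))$, define
\[
D_{\varphi,k}(x):=\int(g_k(x)-g_k(y))\varphi(x-y)\,d\nu_k(y).
\]
The function $h_k$ is affine, with $|\nabla h_k|=1$. Consequently
\[
\big|D_{\varphi_j,k}(x)-b_k^{-1/2}\,\nabla h_k\cdot T^{m_k}_{\varphi_j,1}\nu_k(x)\big|
\le\frac{\|\varphi_j\|_\infty}k\int(|g_k(x)|+|g_k(y)|)\,d\nu_k(y).
\]
The right-hand side tends to zero in $L^2(\nu_k)$, however small $b_k$ is. This is the reason why no regularity of $m$ is needed. By \eqref{c3} and density,
\begin{equation}\label{Dzero}
\int_{B(10N)}|D_{\varphi,k}|^2\,d\nu_k\to0\qquad\text{for all even }\varphi\in C_c(B(10N)).
\end{equation}

On $\bar B(3N)$ we have $\varphi_1*\nu_k\ge1$. The functions
\[
G_k:=\frac{\varphi_1*(g_k\nu_k)}{\varphi_1*\nu_k}
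\]
are therefore uniformly bounded and uniformly Lipschitz there, and $|g_k-G_k|\le|D_{\varphi_1,k}|$. Along a subsequence, $G_k$ converges uniformly on $\bar B(3N)$ to a continuous function $G$, and
\begin{equation}\label{strong}
\int_{B(3N)}|g_k-G|^2\,d\nu_k\to0.
\end{equation}

\medskip\noindent\textbf{Step 4: $G$ is affine on $Z$.}
Let $\varphi\in C_c(B(2N))$ be even. By \eqref{Dzero} and \eqref{strong}, the continuous function
\[
x\mapsto\int(G(x)-G(y))\varphi(x-y)\,d\nu(y)
\]
vanishes $\nu$-almost everywhere on $B(2)$, hence everywhere on $Z$. Fix $x\in Z$. By the symmetry from Step 1,
\[
\int\big(2G(x)-G(y)-G(2x-y)\big)\varphi(x-y)\,d\nu(y)=0.
\]
The expression in parentheses is an even continuous function of $x-y$. We may thus take $\varphi$ to be this function times a non-negative even cutoff. It follows that
\[
G(y)+G(2x-y)=2G(x),\qquad y\in\spt\nu\cap B(x,2N).
\]
Applying this twice, we find that for $p,q\in Z$ and $y\in\spt\nu\cap B(2N-4)$, the point $y+2(q-p)$ lies in $\spt\nu$, and
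\begin{equation}\label{additive}
G(y+2(q-p))=G(y)+2(G(q)-G(p)).
\end{equation}

Choose a maximal affinely independent set $p_0,\dots,p_{j-1}$ in $Z$. By Step 2, $j\le d$. Let $\ell$ be an affine function which agrees with $G$ at these points, and let $p_j\in Z$ be arbitrary. Put $\tau_i:=2(p_i-p_0)$ for $1\le i\le j$. There is $c\in\R^j$ with $c_j=1$ and $\sum_ic_i\tau_i=0$.

By the remark in Step 1, the point $y_s:=p_0+\sum_i\lfloor sc_i\rfloor\tau_i$ can be reached from $p_0$ by steps $\pm\tau_i$ inside $\bar B(4d+1)$. Hence \eqref{additive} gives
\[
G(y_s)=2s\,(G(p_j)-\ell(p_j))+O(1),\qquad s\to\infty.
\]
Since $G$ is bounded, $G(p_j)=\ell(p_j)$. Thus $G=\ell$ on $Z$.

\medskip
By \eqref{strong} and weak convergence, we now have $\int_{B(1)}|g_k-\ell|^2\,d\nu_k\to0$. Since $b_k\to0$, the gradient of the affine function $h_k-\sqrt{b_k}\,\ell$ has length tending to $1$. Its zero set is therefore a hyperplane $L_k$ with
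\[
\int_{B(1)}\dist(y,L_k)^2\,d\nu_k(y)=o(b_k).
\]
This contradicts the definition of $b_k$.
\end{proof}

\section{From entropy to singular integrals in the plane}\label{s:plane}

For a density $\rho$ and a unit vector $e$, write $X\rho(z,e):=\int_\R\rho(z+se)\,ds$. In this section, constants depend only on the parameter $\alpha$ below.

\begin{proposition}\label{p:plane}
Let $0\le\rho\in C_c(\R^2)$, let $I\subset S^1$ be an arc of length $\alpha\in(0,1)$, and let $H\ge1$. Let $F\subset\R^2$ be a Borel set such that
\[
\int_I\log^+X\rho(z,e)\,d\calH^1(e)\le H,\qquad z\in F,
\]
and put $\nu:=\rho\one_F\,dz$. Then $\|k\|_\nu\le e^{CH}$ for every $1$-kernel $k$.
\end{proposition}

For $z=(x,y)\in\R^2$ and $t\in\mathbb C$, write $z_t:=x+ty$. Fix a square $Q$. For $u,v\in L^2(Q)$ and $\im t>0$, the integral
\[
\mathcal B_t(u,v):=\iint\frac{u(z)v(w)}{(z-w)_t}\,dz\,dw
\]
converges absolutely. At $t=i$, it is the bilinear form of the Cauchy transform. For real $t$, the map $z\mapsto z_t$ is a projection, and we set
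\[
X_tu(a):=\int u(a-ty,y)\,dy,\qquad a\in\R.
\]

\begin{lemma}\label{l:boundary}
The forms $\mathcal B_t$, $\im t>0$, are uniformly bounded on $L^2(Q)\times L^2(Q)$. For fixed $u$ and $v$, the function $t\mapsto\mathcal B_t(u,v)$ extends continuously to $\im t\ge0$, and
\begin{equation}\label{realbound}
|\mathcal B_t(u,v)|\le2\pi\,\big\|X_t|u|\big\|_2\,\big\|X_t|v|\big\|_2,\qquad t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Fix the second coordinates $y\ne y'$ of $z$ and $w$. Convolution with $x\mapsto1/(x+t(y-y'))$ is a Fourier multiplier on $L^2(\R)$ of modulus at most $2\pi$. Hence
\[
|\mathcal B_t(u,v)|\le2\pi\int\|u(\cdot,y)\|_2\,dy\int\|v(\cdot,y')\|_2\,dy'\lesssim_Q\|u\|_2\|v\|_2.
\]
As $t\to t_0\in\R$, the multipliers converge pointwise. The convolution operators thus converge strongly, and by the Plemelj formula the limiting kernel is
\[
\mathrm{p.v.}\frac1{x+t_0(y-y')}-i\pi\operatorname{sgn}(y-y')\,\delta_0(x+t_0(y-y')).
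\]
Dominated convergence in $(y,y')$ gives the continuous extension.

After the substitution $a=x+t_0y$, the first term contributes the pairing of $X_{t_0}u$ with $\mathrm{p.v.}\frac1a*X_{t_0}v$. Its modulus is at most $\pi\|X_{t_0}u\|_2\|X_{t_0}v\|_2$. The second term contributes at most $\pi\int X_{t_0}|u|\cdot X_{t_0}|v|\,da$. This proves \eqref{realbound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:plane}]
Linear changes of variables preserve the class of $1$-kernels up to constants. They also change the shape of the truncations, but by Schur's test this costs at most a multiple of the growth constant of $\nu$. We may therefore assume that the lines with directions in $I$ are the level sets of the maps $z\mapsto z_t$, $t\in[-2,2]$. With $D(z,t):=\max\{1,X_t\rho(z_t)\}$, the hypothesis becomes
\begin{equation}\label{logD}
\int_{-2}^2\log D(z,t)\,dt\lesssim H,\qquad z\in F.
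\end{equation}
The argument for \eqref{growth} gives $\nu(B(z,r))\le A_0r$, with $A_0=e^{CH}$.

Let $A_1$ be the norm of the untruncated Cauchy transform on $L^2(\nu)$. It is finite by Schur's test, since $\nu$ has a bounded density and compact support. Put $A:=\max\{A_0,A_1\}$.

We first check that $\|1/z\|_\nu\lesssim A$. Let $\zeta\in C_c^\infty(B(2))$ equal $1$ on $B(1)$. By Fourier inversion, the kernel $\zeta((z-w)/s)/(z-w)$ is a superposition of modulated Cauchy kernels, so its operator has norm at most $\|\hat\zeta\|_1A$. It differs from the sharply cut off kernel by $O(s^{-1}\one_{|z-w|<2s})$, and this difference has norm $\lesssim A$ by Schur's test. Theorem \ref{t:known}(a) now gives
\begin{equation}\label{apriori}
\|k\|_\nu\lesssim A\qquad\text{for every $1$-kernel }k.
\end{equation}
It remains to prove that $A\le e^{CH}$.

Consider the half-disc $\Omega:=\{t:|t|<2,\ \im t>0\}$. Its harmonic measure with pole at $i$ has bounded density with respect to arc length. Let $\omega\in(0,1)$ be the harmonic measure of $[-2,2]$. For $z\in F$, let $h(z,\cdot)$ be the outer function on $\Omega$ which is positive at $i$ and has boundary modulus given by
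\[
|h(z,t)|^2=\begin{cases}1/D(z,t),&t\in[-2,2],\\ (\im t/2)^3/A,&|t|=2,\ \im t>0.\end{cases}
\]
The logarithm of this boundary data is integrable, so $h$ is well defined. It is jointly measurable, and $|h|\le1$. By \eqref{logD},
\begin{equation}\label{hlower}
h(z,i)^2\ge e^{-CH}A^{-(1-\omega)},\qquad z\in F.
\end{equation}

Let $f$ and $g$ be bounded functions of norm at most $1$ in $L^2(\nu)$, and set
\[
\Psi(t):=\mathcal B_t\big(fh(\cdot,t)\rho\one_F,\ gh(\cdot,t)\rho\one_F\big),\qquad t\in\Omega.
\]
This function is holomorphic, and it is bounded by Lemma \ref{l:boundary}. By the theorems of Fatou and Fubini, at almost every point of $\partial\Omega$ the functions $h(\cdot,t)$ have normal limits almost everywhere on $F$. By bounded convergence and Lemma \ref{l:boundary}, the boundary values of $\Psi$ are given by the same formula. We estimate them on the two parts of $\partial\Omega$.

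Let $t\in[-2,2]$. The function $D(\cdot,t)$ is constant on each line $\{z_t=a\}$, where it is at least $X_t\rho(a)$. The Cauchy--Schwarz inequality on this line gives
\[
\big(X_t|fh(\cdot,t)\rho\one_F|\big)^2\le X_t(|f|^2\rho\one_F).
\]
The right-hand side has integral at most $1$. The same holds for $g$, so \eqref{realbound} gives $|\Psi(t)|\le2\pi$.

Let $|t|=2$ and $\im t>0$. Then $|z_t|\gtrsim|z|\im t$. Hence the real and imaginary parts of $c(\im t)^3/z_t$ are $1$-kernels, for an absolute constant $c>0$. By \eqref{apriori}, the operator with kernel $1/(z-w)_t$ has norm $\lesssim A(\im t)^{-3}$ on $L^2(\nu)$. The choice of $h$ cancels this factor, so $|\Psi(t)|\lesssim1$.

The maximum principle for bounded holomorphic functions now gives $|\Psi(i)|\lesssim1$. Since $f$ and $g$ were arbitrary, \eqref{hlower} implies
\[
A_1\le e^{CH}A^{1-\omega}.
\]
Thus either $A=A_0$, or $A^\omega\le e^{CH}$. In both cases $A\le e^{CH}$, with a larger constant $C$.
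\end{proof}

The proposition will be applied in the following form.

\begin{cor}\label{c:square}
Let $\nu$ be as in Proposition \ref{p:plane}. Let $\psi\in C^2(\R^2\setminus\{0\})$ be an odd function which vanishes outside $B(R)$ and satisfies $|\nabla^j\psi(z)|\le|z|^{-j}$ for $j=0,1,2$. Put $\psi_r(z):=r^{-1}\psi(z/r)$. Then
\[
\int_0^\infty\int|\psi_r*\nu|^2\,d\nu\,\frac{dr}r\lesssim_Re^{CH}\|\nu\|.
\]
\end{cor}

\begin{proof}
For $s\in[1,2]$, every finite sum $k=\sum_l\pm\psi_{2^ls}$ satisfies $|\nabla^jk(z)|\lesssim_R|z|^{-1-j}$ for $j=0,1,2$. Hence $\int|k*\nu|^2\,d\nu\lesssim_Re^{CH}\|\nu\|$. Average over the signs, let the set of indices increase to $\mathbb Z$, and integrate with respect to $ds/s$.
\end{proof}

\section{Most slices are good}\label{s:slices}

I now prove \eqref{energy} for $d=n+1$, which completes the proof of Theorem \ref{main}. Let $\rho$, $S$, $F$ and $\nu$ be as in Proposition \ref{mainProp}. If $e$ is a unit normal of $V$, then $\rho^V(x)=X\rho(x,e)$.

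\subsection{Part I: Construction of the weight}
Put $\alpha:=\delta/10$. The set of unit normals of the planes in $S$ contains two spherical caps $\Sigma_1,\Sigma_2$ of angular radius $\alpha$, whose centres $e_1,e_2$ make an angle $10\alpha$. Two caps are needed because the weight in \eqref{polar2} degenerates near the pole.

Choose smooth, even, $0$-homogeneous functions $\eta_1,\eta_2\ge0$ on $\R^d\setminus\{0\}$ such that $\eta_1+\eta_2=1$, and $\eta_i$ vanishes within angle $2\alpha$ of the line $\R e_i$. Choose also smooth functions $\chi_i\ge0$ on $G(d,2)$ which are positive on the planes containing $e_i$, and are supported on the planes making an angle less than $\alpha/2$ with $e_i$. The function
\[
a_i(z):=\int\chi_i\,d\gamma_z
\]
is smooth, even and $0$-homogeneous. It is strictly positive, since some plane contains both $z$ and $e_i$.

For $P\in\spt\chi_i$, let $I_{P,i}\subset P\cap S^{d-1}$ be the arc of length $\alpha$ centred at $\pi_P(e_i)/|\pi_P(e_i)|$. Then $I_{P,i}\subset\Sigma_i$. Define
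\[
H_i(x,P):=\int_{I_{P,i}}\log^+X\rho(x,e)\,d\calH^1(e).
\]
If $\eta_i(z)\ne0$, then $|e\wedge z|\ge|z|\sin\alpha$ for all $e\in\Sigma_i$. Thus \eqref{polar2} and \eqref{defF} give
\begin{equation}\label{everyz}
\int\chi_i(P)H_i(x,P)\,d\gamma_z(P)\lesssim H,\qquad x\in F,\quad\eta_i(z)\neq0.
\end{equation}
This estimate is uniform in $z$, with no exceptional directions.

For a constant $\Lambda\ge1$, let
\[
F_{P,i}:=\{x\in F:H_i(x,P)\le\Lambda H\}.
\]
For distinct points $x,y\in F$, write $z:=x-y$, and define
\[
m(x,y):=\sum_{i=1}^2\frac{\eta_i(z)}{a_i(z)}\int\chi_i(P)\one_{F_{P,i}}(x)\one_{F_{P,i}}(y)\,d\gamma_z(P).
\]
Set $m:=1$ for all other pairs. Chebyshev's inequality and \eqref{everyz}, applied at both $x$ and $y$, show that
\[
1-C/\Lambda\le m\le1.
\]
Fix $\Lambda$, depending only on $d$ and $\delta$, so large that $|m-1|\le\epsilon_0$. Here $\epsilon_0$ is the constant from Proposition \ref{p:criterion}.

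\subsection{Part II: The square function estimate}
Let $\varphi$ belong to the family $\Phi$ from Proposition \ref{p:criterion}, and put
\[
\psi^i(z):=z|z|^{d-2}\varphi(z)\eta_i(z)/a_i(z).
\]
These vector-valued functions are odd, have bounded support, and satisfy $|\nabla^j\psi^i(z)|\lesssim|z|^{-j}$ for $j=0,1,2$. Since $d=n+1$, formula \eqref{polar1} gives, for $x\in F$,
\begin{equation}\label{rotation}
T^m_{\varphi,r}\nu(x)=\frac1{c_d}\sum_{i=1}^2\int\chi_i(P)\one_{F_{P,i}}(x)\,W_{P,i,r}(x)\,d\gamma_{d,2}(P),
\end{equation}
where
\[
W_{P,i,r}(x):=\int_P\frac1r\,\psi^i\Big(\frac zr\Big)(\rho\one_{F_{P,i}})(x-z)\,d\calH^2(z).
\]

Fix $i$, a plane $P\in\spt\chi_i$, and $w\in P^\perp$. The lines with directions in $I_{P,i}$ through points of $P+w$ lie in $P+w$. The density $\rho|_{P+w}$ and the set $F_{P,i}\cap(P+w)$ therefore satisfy the hypothesis of Proposition \ref{p:plane}, with $\Lambda H$ in place of $H$. Apply Corollary \ref{c:square} to each component of $\psi^i|_P$, and integrate over $w\in P^\perp$. This gives
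\[
\int_0^\infty\int_{F_{P,i}}|W_{P,i,r}|^2\,d\nu\,\frac{dr}r\le e^{CH}\|\nu\|,
\]
uniformly in $P$. By \eqref{rotation} and the Cauchy--Schwarz inequality,
\[
\int_0^\infty\int|T^m_{\varphi,r}\nu|^2\,d\nu\,\frac{dr}r\le e^{CH}\|\nu\|,\qquad\varphi\in\Phi.
\]
Proposition \ref{p:criterion} now yields $\calE(\nu)\le e^{CH}\|\nu\|$. Together with Section \ref{s:codim}, this proves Proposition \ref{mainProp}, and hence Theorem \ref{main}. \qed

\appendix

\section{Arbitrary sets of planes}

\begin{proof}[Proof of Corollary \ref{c:log}]
Fix $\epsilon\in(0,\frac12)$. Write $x=(x',x'')\in\R^n\times\R^{d-n}$. For an $n\times(d-n)$ matrix $T$, put $p_T(x):=x'+Tx''$. The map $T\mapsto V_T:=(\ker p_T)^\perp$ is a smooth chart which covers almost all of $G(d,n)$. The maps $p_T$ and $\pi_{V_T}$ differ by a linear isomorphism depending smoothly on $T$. Define
\[
M(x,T):=\sup_{s>0}s^{-n}(p_T\mu)(B(p_T(x),s)).
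\]

The maximal function of a finite measure is finite Lebesgue almost everywhere. Hence, whenever $p_T\mu$ is not singular, $M(\cdot,T)$ is finite on a set of positive $\mu$ measure. Use Fubini's theorem, the Lebesgue density theorem in the variable $T$, and the countability of rational balls. We obtain a number $K$, a ball $B(T_0,s_0)$ of matrices, and a Borel set $F_0$ with $\mu(F_0)>0$, with the following property. For every $x\in F_0$, the inequality $M(x,T)\le K$ holds on all but an $\epsilon$-fraction of $B(T_0,s_0)$.

The linear map $(x',x'')\mapsto(x'+T_0x'',s_0x'')$ transforms $p_{T_0+s_0T}$ into $p_T$. The conditions \eqref{concl} are invariant under linear isomorphisms, up to a constant factor in $A$. Since the proof will produce a measure satisfying \eqref{concl}, we may assume that $B(T_0,s_0)$ is the unit ball. Its image in $G(d,n)$ contains a ball $S$ whose radius depends only on $d$. Replace $\mu$ by the probability measure $\mu|_{F_0}/\mu(F_0)$.

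Below, $K_1,K_2,\dots$ may depend on $\mu$ and $\epsilon$, but not on $r$, while $C$ depends only on $d$. The bound on $M$ implies $\mu(B(x,s))\le K_1s^n$ for all $x$ and $s$. Let $r>0$ be small, and put $\rho:=\mu*\zeta_r$, with the mollifier from the proof of Theorem \ref{main}.

If $|T|<1$, $M(x,T)\le K$ and $|y-x|<r$, then $\rho^{V_T}(y)\le K_2$. Thus the set
\[
\mathcal A:=\{(y,V)\in\R^d\times S:\rho^V(y)>K_2\}
\]
has measure at most $C\epsilon$ with respect to $\rho\,dy\times\gamma_{d,n}$. By the energy estimate for projections \cite[Theorem 9.7]{Ma} and the growth bound,
\[
\iint\rho^V(y)\rho(y)\,dy\,d\gamma_{d,n}(V)\le C\iint\frac{\rho(x)\rho(y)}{|x-y|^n}\,dx\,dy\le K_3\log\tfrac1r.
\]
Apply Jensen's inequality on $\mathcal A$, and note that $t\mapsto t\log(1+a/t)$ is increasing for $a>0$. For all sufficiently small $r$, we obtain
\[
\int_S\int\rho\log^+\frac{\rho^V}{K_2}\,dy\,d\gamma_{d,n}(V)
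\le C\epsilon\log\big(1+K_4\log\tfrac1r\big)\le C\epsilon\log\log\tfrac1r.
\]

Theorem \ref{main} now gives a measure of mass at least $\frac18$ on $E(r)$ which satisfies \eqref{concl} with $A=K_2(\log\frac1r)^{C\epsilon}$. Undoing the linear map and applying Theorem \ref{t:known}, we find that
\[
\Gamma_{d,n}(E(K_5r))\ge K_6^{-1}(\log\tfrac1r)^{-C\epsilon}.
\]
Since $C$ is independent of $\epsilon$, the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} J. Azzam and X. Tolsa, Characterization of $n$-rectifiability in terms of Jones' square function: Part II, \emph{Geom. Funct. Anal.} 25 (2015).

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, On singular integrals, \emph{Amer. J. Math.} 78 (1956).

\bibitem{CDD} A. Chang, D. D\k{a}browski and G. Del Nin, Favard length of non-homogeneous random disc-like Cantor sets, arXiv:2609.33557.

\bibitem{CT} A. Chang and X. Tolsa, Analytic capacity and projections, \emph{J. Eur. Math. Soc.} 22 (2020).

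\bibitem{CCRSW} R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and G. Weiss, A theory of complex interpolation for families of Banach spaces, \emph{Adv. Math.} 43 (1982).

\bibitem{Da1} D. D\k{a}browski, Quantitative Besicovitch projection theorem for irregular sets of directions, arXiv:2211.16911.

\bibitem{Da2} D. D\k{a}browski, Favard length and quantitative rectifiability, arXiv:2408.03919.

\bibitem{DV} D. D\k{a}browski and M. Villa, Analytic capacity and dimension of sets with plenty of big projections, arXiv:2204.05804.

\bibitem{DS} G. David and S. Semmes, Singular integrals and rectifiable sets in $\R^n$, \emph{Ast\'erisque} 193 (1991).

\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala and G. Wang, Matrix approximation and projective clustering via volume sampling, \emph{Theory Comput.} 2 (2006).

\bibitem{GS} D. Girela-Sarri\'on, Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\R^d$, \emph{J. Anal. Math.} 137 (2019).

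\bibitem{JNT} B. Jaye, F. Nazarov and X. Tolsa, The measures with an associated square function operator bounded in $L^2$, \emph{Adv. Math.} 339 (2018).

\bibitem{MO} H. Martikainen and T. Orponen, Characterising the big pieces of Lipschitz graphs property using projections, \emph{J. Eur. Math. Soc.} 20 (2018).

\bibitem{MTV} J. Mateu, X. Tolsa and J. Verdera, The planar Cantor sets of zero analytic capacity and the local $T(b)$-theorem, \emph{J. Amer. Math. Soc.} 16 (2003).

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MP} P. Mattila and D. Preiss, Rectifiable measures in $\R^n$ and existence of principal values for singular integrals, \emph{J. London Math. Soc.} 52 (1995).

\bibitem{No} R. G. Novikov, An inversion formula for the attenuated X-ray transformation, \emph{Ark. Mat.} 40 (2002).

\bibitem{Or} T. Orponen, Plenty of big projections imply big pieces of Lipschitz graphs, \emph{Invent. Math.} 226 (2021).

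\bibitem{Pa} P. V. Paramonov, On harmonic approximation in the $C^1$-norm, \emph{Mat. Sb.} 181 (1990).

\bibitem{PRY} S. Pouliasis, T. Ransford and M. Younsi, Analytic capacity and holomorphic motions, arXiv:2011.11508.

\bibitem{Pr} L. Prat, On the semiadditivity of the capacities associated with signed vector valued Riesz kernels, \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{St} E. M. Stein, Interpolation of linear operators, \emph{Trans. Amer. Math. Soc.} 83 (1956).

\bibitem{To03} X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, \emph{Acta Math.} 190 (2003).

\bibitem{To04} X. Tolsa, $L^2$ boundedness of the Cauchy transform implies $L^2$ boundedness of all Calder\'on--Zygmund operators associated to odd kernels, \emph{Publ. Mat.} 48 (2004).

\bibitem{To26} X. Tolsa, Interactions between quantitative rectifiability, singular integrals, and boundary value problems for harmonic functions, arXiv:2607.16457.

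\bibitem{Vo} A. Volberg, \emph{Calder\'on--Zygmund capacities and operators on nonhomogeneous spaces}, CBMS Regional Conference Series in Mathematics 100, 2003.

\end{thebibliography}

\end{document}
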